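\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage{dsfont}
\usepackage{hyperref}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{\ket{#1}\bra{#1}}
\newcommand{\one}{\mathds{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Exactly which input noise makes two-party process matrices causally separable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Process matrices describe quantum correlations between laboratories without assuming a global causal order. For two laboratories, a definite order is known to reappear when both inputs are measured in a fixed basis. We determine exactly which noise on the inputs has this effect. If each input may include a classical register, all processes become causally separable if and only if the joint noise channel remains antidegradable after every postselection on its output. This can happen although neither local channel breaks entanglement. When one input is classical and the other is a depolarized $d$-level system, the critical visibility is exactly $4/(d+4)$. When both are depolarized, visibility $2/(d+2)$ suffices, which is asymptotically optimal. Entanglement breaking requires $1/(d+1)$. With one classical input we also find the exact condition for all correlations to be causal: each measurement of the other party must be compatible with each of that party's channels.
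\end{abstract}

\maketitle

{\em Introduction:} Quantum theory can be formulated without a background causal structure, by requiring only that it hold inside each of several closed laboratories \cite{OCB,review}. Whatever connects the laboratories is then described by a process matrix. Since everyday events do have a definite order, one would like to know which physical restrictions restore it.

For two parties there are two notions of definite order. A process is \emph{causally separable} if it is a mixture of a process in which Bob cannot signal to Alice and one in which Alice cannot signal to Bob \cite{OCB,witness}. Correlations are \emph{causal} if they admit such a mixture at the level of probabilities, and otherwise they violate a causal inequality \cite{simplest}. Separable processes give causal correlations, but so do some nonseparable ones \cite{Feix}.

Oreshkov, Costa and Brukner proved that bipartite processes with classical inputs and outputs are causally separable \cite{OCB}. Baumann and Brukner showed that it is enough to measure the two inputs in a fixed basis \cite{BB}. Their theorem extends at once to entanglement-breaking noise on both inputs, since such noise factors through a classical system \cite{HSR}. Recently Benhaj, Sengupta and Branciard added a global past and future, and determined which systems must be dephased in that setting \cite{BSB}. All these results make both inputs classical. One noiseless quantum input already permits a violation of a causal inequality \cite{OCB}, and with three parties even classical processes do \cite{BFW}.

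Here we show that the inputs need not become classical, and we replace the sufficient condition of Ref.~\cite{BB} by a necessary and sufficient one. The noise must be antidegradable, meaning that its environment can reproduce its output, and it must stay so after any postselection (Theorem~1). We evaluate this criterion for depolarizing noise in every dimension (Theorem~2). We then keep the fixed basis for one party only, and characterize the operations of the other party that always give causal correlations (Theorem~3). The question is a causal counterpart of the study of incompatibility-breaking channels \cite{IBC}.

{\em Process formalism:} Alice has input $A_1$ and output $A_2$, and Bob has input $B_1$ and output $B_2$. All dimensions are finite. We omit identity factors and identity maps. A completely positive (CP) map $\mathcal M$ is represented by the Choi-Jamio{\l}kowski (CJ) matrix $M\geq0$ with $\Tr[M(\rho\otimes Y^\top)]=\Tr[Y\mathcal M(\rho)]$. In this convention $\mathcal M\circ\Lambda$ is represented by $\Lambda^*(M)$, where $\Lambda^*$ is the adjoint map. Instruments with settings $x,y$ and outcomes $a,b$ give the probabilities
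\begin{equation}
p(a,b|x,y)=\Tr[W(M_{a|x}\otimes N_{b|y})].
\end{equation}
An operator $W\geq0$ is a process matrix if and only if \cite{OCB,witness}
\begin{equation}\label{valid}
\begin{gathered}
W=K^{A_1B_1A_2}+L^{A_1B_1B_2},\\
\Tr_{B_1}K=\kappa^{A_1}\otimes\one^{A_2},\quad
\Tr_{A_1}L=\lambda^{B_1}\otimes\one^{B_2},
\end{gathered}
\end{equation}
with Hermitian $K,L$ and $\Tr\kappa+\Tr\lambda=1$. It is causally separable if and only if $K$ and $L$ can both be chosen positive semidefinite.

Any two decompositions of $W$ differ by a shift $(K,L)\to(K-X,L+X)$, where the Hermitian operator $X$ acts only on the inputs. Every such shift preserves \eqref{valid}. Hence $W$ is causally separable if and only if some $X$ satisfies
\begin{equation}\label{interp}
K\geq X\geq -L .
\end{equation}
This is a Riesz interpolation problem (compare Ref.~\cite{Kavruk}). For classical inputs it is solved by shifting eigenvalues \cite{OCB,BB,BSB}. For quantum inputs we use two standard dualities, which underlie causal witnesses \cite{witness} and incompatibility witnesses \cite{Carmeli}, respectively. Let $I$ be any system, let $K,S$ be Hermitian on $IA_2$ and $L,T$ Hermitian on $IB_2$, and write
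\[
\langle S,T;K,L\rangle=\Tr_{IA_2}[SK]+\Tr_{IB_2}[TL].
\]

\textbf{Lemma 1.} \emph{(a) Eq.~\eqref{interp} has a solution $X$ on $I$ if and only if $\langle S,T;K,L\rangle\geq0$ for all $S,T\geq0$ with $\Tr_{A_2}S=\Tr_{B_2}T$.}

\emph{(b) There is a $G\geq0$ on $IA_2B_2$ with $\Tr_{B_2}G=S$ and $\Tr_{A_2}G=T$ if and only if $\langle S,T;K,L\rangle\geq0$ whenever $K+L\geq0$.}

\emph{Proof.} In (a), the solvable pairs form the convex cone of all $(K'+X,L'-X)$ with $K',L'\geq0$. It is closed, because such a pair determines $\Tr K'/d_{A_2}+\Tr L'/d_{B_2}$, which bounds $K'$, $L'$ and hence $X$. Its dual cone consists of the stated pairs $(S,T)$. In (b), the pairs of marginals form a convex cone, which is closed because $\Tr G=\Tr S$. For them $\langle S,T;K,L\rangle=\Tr[G(K+L)]$, so the dual cone is given by $K+L\geq0$. Both claims follow because a closed convex cone equals its double dual. $\square$

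{\em Effective process matrix:} Let each input consist of a register and a quantum system, $A_1=A_cA_q$ and $B_1=B_cB_q$. The registers are measured in fixed bases $\{\ket n\}$ and $\{\ket m\}$. The quantum systems pass through channels $\Lambda_A$ and $\Lambda_B$. After that the parties are unrestricted. With $\Lambda=\Lambda_A\otimes\Lambda_B$, their statistics are those of the process matrix
\begin{equation}\label{eff}
W_{\rm eff}=\sum_{n,m}\proj{n,m}\otimes\Lambda\big(\bra{n,m}W\ket{n,m}\big).
\end{equation}
Ref.~\cite{BB} treats the case in which $Q=A_qB_q$ is trivial.

We call a CP map $\mathcal N$ \emph{antidegradable} if there is a CP map $\Gamma$ with two output systems whose two marginals both equal $\mathcal N$. Equivalently, its CJ matrix has a symmetric extension; for channels this is the usual notion \cite{ML}. Postselection on the output can destroy the property, a fact used in two-way key distillation \cite{MRDL}. We call $\mathcal N$ \emph{stably antidegradable} if
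\begin{equation}
\mathcal N_F:\ \rho\mapsto F\mathcal N(\rho)F^\dagger
\end{equation}
is antidegradable for every operator $F$. By the polar decomposition it suffices to test $F\geq0$.

\textbf{Theorem 1.} \emph{$W_{\rm eff}$ is causally separable for every process matrix $W$, with registers and outputs of any dimension, if and only if $\Lambda$ is stably antidegradable. If it is not, a counterexample exists with one-bit registers.}

\emph{Proof.} Suppose that $\Lambda$ is stably antidegradable. It suffices to solve \eqref{interp} in each block $(n,m)$ of \eqref{eff}. So let $K,L$ act on $QA_2$ and $QB_2$, with $K+L\geq0$. We apply Lemma~1(a) to $\Lambda(K)$ and $\Lambda(L)$.

Take $S,T\geq0$ with common marginal $F^2$, where $F\geq0$. Then $S=FS'F$ and $T=FT'F$, where $S'$ and $T'$ represent channels $\mathcal S$ and $\mathcal T$ with outputs $A_2$ and $B_2$. (Invert $F$ on its support, and define the channels arbitrarily on its kernel.) Let $\Gamma$ have both marginals equal to $\Lambda_F$, and let $G$ represent $(\mathcal S\otimes\mathcal T)\circ\Gamma$. Since $\mathcal S$ and $\mathcal T$ preserve the trace, the marginals of $G$ represent $\mathcal S\circ\Lambda_F$ and $\mathcal T\circ\Lambda_F$. They therefore equal $\Lambda^*(S)$ and $\Lambda^*(T)$, and
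\[
\langle S,T;\Lambda(K),\Lambda(L)\rangle=\Tr[G(K+L)]\geq0 .
\]
Thus $W_{\rm eff}$ is causally separable.

Conversely, suppose that $\Lambda_F$ is not antidegradable for some $F\geq0$. Let $A_2$ and $B_2$ be copies of the output system of $\Lambda$, and let $S$ and $T$ both represent $\rho\mapsto F\rho F$. Then $\Lambda^*(S)$ and $\Lambda^*(T)$ are not the marginals of any $G\geq0$. Lemma~1(b) gives $K,L$ with
\begin{equation}\label{neg}
K+L\geq0,\qquad \langle S,T;\Lambda(K),\Lambda(L)\rangle<0 .
\end{equation}
Rescale them so that $K+L\leq\one$. They need not obey the marginal conditions in \eqref{valid}, but the registers repair this. Put
\begin{equation}
W=\frac{1}{2d_Q}\Big[\Pi_{\neq}+\sigma_z^{A_c}\otimes\sigma_z^{B_c}\otimes(K+L)\Big],
\end{equation}
where $\Pi_{\neq}$ projects onto unequal values of the two bits. The blocks of $W$ are positive multiples of $K+L$ or of $\one-K-L$, so $W\geq0$. The second term vanishes when either register is traced out, so \eqref{valid} holds. A solution of \eqref{interp} for $W_{\rm eff}$ would give, in the block $(0,0)$, a solution for $\Lambda(K)$ and $\Lambda(L)$. This contradicts \eqref{neg} and Lemma~1(a). $\square$

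The stably antidegradable maps have three closure properties.
\begin{enumerate}
\item[(i)] They form a convex cone, since the maps $\Gamma$ can be added.
\item[(ii)] They are closed under composition with CP maps on either side. On the input side, compose $\Gamma$ with the map. On the output side, absorb each Kraus operator into $F$ and use (i).
\item[(iii)] They are closed under tensoring with entanglement-breaking maps. Such a map has rank-one Kraus operators \cite{HSR}, so the tensor product is a sum of compositions as in (ii).
\end{enumerate}
The identity on a one-dimensional system is stably antidegradable, because every filter turns it into a state preparation. By (iii), so is every entanglement-breaking map, and we recover the theorem of Ref.~\cite{BB}.

Sufficiency in Theorem~1 also extends to a global past and future. After the future is traced out, such a process has the form $K+L$. It is a quantum circuit with quantum control of causal order exactly when $K$ and $L$ can be made positive \cite{QCQC,BSB}. Ref.~\cite{BSB} proves this when the past and both inputs are dephased. Treating the dephased past as one more register, the proof above shows that stably antidegradable noise on the inputs is enough.

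{\em Depolarized inputs:} We now show that the criterion goes well beyond entanglement breaking. Let $\Omega(\rho)=\Tr(\rho)\one$. The depolarizing channel $\rho\mapsto v\rho+(1-v)\one/d$, with $d\geq2$ and visibility $v>0$, is proportional to
\begin{equation}
\D_t=\id+t\,\Omega,\qquad v=\frac1{1+dt}.
\end{equation}
It breaks entanglement if and only if $t\geq1$, that is, $v\leq1/(d+1)$ \cite{HH}.

\textbf{Theorem 2.} \emph{(a) In every dimension, $\D_t$ is stably antidegradable if and only if $t\geq1/4$.}

\emph{(b) $\D_{t_A}\otimes\D_{t_B}$ is stably antidegradable, in all dimensions, if}
\begin{equation}\label{suff}
t_A,t_B\geq\tfrac14,\qquad 4t_At_B\geq1 .
\end{equation}
\emph{For two $d$-level systems it is necessary that}
\begin{equation}\label{nec}
t_A,t_B\geq\tfrac14,\qquad 4t_At_B+\tfrac2d(t_A+t_B)\geq1 .
\end{equation}

Thus \eqref{suff} is exactly the condition that works in all dimensions. Combined with Theorem~1, part (a) says that if Alice's input is classical and Bob's is depolarized, all processes become causally separable if and only if
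\begin{equation}
v\leq\frac4{d+4}.
\end{equation}
If both inputs are depolarized equally, part (b) places the critical visibility $v_c$ in the interval
\begin{equation}\label{both}
\frac2{d+2}\leq v_c\leq\frac2{1+\sqrt{d^2+1}} .
\end{equation}

\emph{Proof of sufficiency in (a).} The map $\Omega$ breaks entanglement, so by (i) we may take $t=1/4$. By unitary covariance we may take $F^2=\Sigma={\rm diag}(s_1,\dots,s_d)$. The antidegradable maps form a closed set, so we may assume that all $s_i>0$. We must find a $\Gamma$ with both marginals equal to
\begin{equation}\label{target}
\ket i\bra j\mapsto\sqrt{s_is_j}\,\ket i\bra j+\tfrac14\delta_{ij}\Sigma .
\end{equation}
The construction is modelled on the square-root measurement \cite{HW}. Define the real symmetric matrix
\[
R=\big(\tfrac14\Sigma^2+\proj s\big)^{1/2},\qquad \ket s=\sum_is_i\ket i .
\]
The main step is the bound
\begin{equation}\label{key}
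R_{ik}^2\leq\tfrac14s_is_k\qquad(i\neq k).
\end{equation}
To prove it, write
\[
R=\frac2\pi\int_0^\infty\big[\one-u^2(R^2+u^2)^{-1}\big]du
\]
and invert $R^2+u^2$ with the Sherman-Morrison formula. With $\Delta_j=u^2+s_j^2/4$, this gives for $i\neq k$
\begin{equation}
R_{ik}=\frac2\pi\int_0^\infty
\frac{u^2s_is_k\,du}{\Delta_i\Delta_k\big(1+\sum_js_j^2/\Delta_j\big)} .
\end{equation}
The integrand is positive, and it can only grow when the terms $j\notin\{i,k\}$ are dropped. What remains is the same formula in dimension two. Hence $0\leq R_{ik}\leq(\sqrt Y)_{12}$, where
\[
Y=\begin{pmatrix}\frac54s_i^2&s_is_k\\ s_is_k&\frac54s_k^2\end{pmatrix},
\qquad \sqrt{\det Y}=\tfrac34s_is_k .
\]
For a positive $2\times2$ matrix, $(\sqrt Y)_{12}^2=Y_{12}^2/(\Tr Y+2\sqrt{\det Y})$. Here the denominator is at least $(\frac52+\frac32)s_is_k=4s_is_k$, which proves \eqref{key}.

The numbers $c_{ik}=R_{ik}/\sqrt{s_i}$ therefore satisfy
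\begin{equation}\label{cprop}
\begin{gathered}
\sum_kc_{ik}c_{jk}=\sqrt{s_is_j}\,\big(1+\tfrac14\delta_{ij}\big),\\
c_{ik}^2\leq\tfrac14s_k\quad(i\neq k).
\end{gathered}
\end{equation}
Define $V_k\ket k=c_{kk}\ket{k,k}$, and $V_k\ket i=c_{ik}(\ket{i,k}+\ket{k,i})$ for $i\neq k$. The map
\begin{equation}
\Gamma(\rho)=\sum_kV_k\rho V_k^\dagger
+\sum_{i\neq k}\Big(\frac{s_k}4-c_{ik}^2\Big)\rho_{ii}\proj{k,k}
\end{equation}
is CP by \eqref{cprop}, and it is symmetric in its two outputs. Tracing out the second output of $V_k\ket i\bra jV_k^\dagger$ leaves
\[
c_{ik}c_{jk}\ket i\bra j+\delta_{ij}(1-\delta_{ik})\,c_{ik}^2\proj k .
\]
Summing over $k$ and adding the last term of $\Gamma$, we obtain
\[
\sqrt{s_is_j}\big(1+\tfrac14\delta_{ij}\big)\ket i\bra j
+\tfrac14\delta_{ij}\sum_{k\neq i}s_k\proj k ,
\]
which is \eqref{target}. $\square$

\emph{Proof of sufficiency in (b).} If $t_A\geq1$ or $t_B\geq1$, the claim follows from (a) and (iii). Otherwise both lie in $[1/4,1]$. Increasing $t_A$ adds a multiple of $\Omega\otimes\D_{t_B}$, which is stably antidegradable by (a) and (iii). So we may lower $t_A$ to $1/(4t_B)$, which is still in $[1/4,1]$. Then $t_A+t_B\leq5/4$. Comparing the coefficients of $\id$, $\Omega\otimes\id$, $\id\otimes\Omega$ and $\Omega\otimes\Omega$ gives
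\begin{equation}
\begin{aligned}
\D_{t_A}\otimes\D_{t_B}={}&\theta_1\,\D_{1/4}\otimes\D_1+\theta_2\,\D_1\otimes\D_{1/4}\\
&+(1-\theta_1-\theta_2)\big(\id+\tfrac14\Omega\otimes\Omega\big),
\end{aligned}
\end{equation}
where $\theta_1=\frac4{15}(4t_B-t_A)$ and $\theta_2=\frac4{15}(4t_A-t_B)$. The three weights are nonnegative, since $\theta_1+\theta_2=\frac45(t_A+t_B)\leq1$. The first two maps are stably antidegradable by (a) and (iii). The third is $\D_{1/4}$ on the joint system, to which (a) applies because it holds in every dimension. $\square$

\emph{Proof of necessity.} Let $\mathcal N$ be stably antidegradable, and let $\Pi$ project onto two orthonormal vectors $\psi_0,\psi_1$. Restricting the input to their span and filtering with $\Pi$ gives an antidegradable qubit map. The projectors onto a Bell state of qubits $1,2$ and of qubits $1,3$ have a product of norm $1/2$, so their sum is at most $3/2$. Evaluating this on the CJ matrix of $\Gamma$ shows that
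\[
w(\mathcal N)=3\Tr[\Pi\mathcal N(\Pi)]
-2\sum_{i,j}\bra{\psi_i}\mathcal N(\ket{\psi_i}\bra{\psi_j})\ket{\psi_j}
\]
is nonnegative. Since $w(\id)=-2$ and $w(\Omega)=8$, we need $t\geq1/4$ in (a). In (b) each factor must be stably antidegradable by (ii), so $t_A,t_B\geq1/4$.

Finally, let $\psi_0,\psi_1$ be orthogonal maximally entangled states of two $d$-level systems. Both partial traces of $\ket{\psi_i}\bra{\psi_j}$ are then unitaries divided by $d$, and both partial traces of $\Pi$ equal $2\one/d$. It follows that $w(\Omega\otimes\id)=w(\id\otimes\Omega)=12/d-8/d$. Hence
\[
w(\D_{t_A}\otimes\D_{t_B})=-2+\tfrac4d(t_A+t_B)+8t_At_B,
\]
which gives \eqref{nec}. $\square$

{\em Causal correlations:} Less noise may suffice if we ask only that the correlations be causal. From now on Alice measures her whole input in a fixed basis, and the parties share nothing except $W$. Each instrument of Bob defines a measurement $E_{b|y}=\Tr_{B_2}N_{b|y}$ and a channel $N_y=\sum_bN_{b|y}$. A measurement $\{E_b\}$ and a channel $N$ are \emph{compatible} if some instrument $\{J_b\}$ has $\Tr_{B_2}J_b=E_b$ and $\sum_bJ_b=N$ \cite{HM}.

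\textbf{Theorem 3.} \emph{(a) If $\{E_{b|y}\}_b$ is compatible with $N_{y'}$ for all $y,y'$, the correlations are causal for every process matrix.}

\emph{(b) For any incompatible measurement and channel, there is a process that violates a causal inequality, in which Alice is classical and Bob uses only that measurement, that channel followed by unitaries, and a classical register.}

\emph{Proof of (a).} Alice's operations have the form
\[
M_{a|x}=\sum_n\mu(a|n,x)\proj n\otimes\rho_{anx},
\]
with probabilities $\mu$ and states $\rho_{anx}$. Let $K_n=\bra nK\ket n$ and $L_n=\bra nL\ket n$. Then $K_n+L_n\geq0$ and $\Tr_{B_1}K_n=\kappa_n\one$ for a number $\kappa_n$. For a state $\rho$ on $A_2$ define
\[
f_n(b|\rho,y)=\Tr[K_n(\rho\otimes E_{b|y})]+\Tr[L_nN_{b|y}]\geq0 .
\]
Its sum over $b$ is $\pi_n(y)=\kappa_n+\Tr[L_nN_y]$, which does not depend on $\rho$. Put
\[
q_n=\min_y\pi_n(y),\qquad g_n(b|y)=\min_\rho f_n(b|\rho,y).
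\]
Fix $n$ and $y$. Let $y'$ and $\rho_b$ attain these minima, and let $\{J_b\}$ be an instrument with measurement $E_{b|y}$ and channel $N_{y'}$. Then
\begin{align*}
0&\leq\sum_b\Tr[(K_n+L_n)(\rho_b\otimes J_b)]\\
&=\sum_b\Tr[K_n(\rho_b\otimes E_{b|y})]+\Tr[L_nN_{y'}]\\
&=\sum_bg_n(b|y)-\pi_n(y)+q_n .
\end{align*}
We can therefore choose numbers $0\leq r_n(b|y)\leq g_n(b|y)$ with $\sum_br_n(b|y)=\pi_n(y)-q_n$. Now split the probabilities as
\begin{align*}
p(a,b|x,y)={}&\sum_n\mu(a|n,x)\,r_n(b|y)\\
&+\sum_n\mu(a|n,x)\big[f_n(b|\rho_{anx},y)-r_n(b|y)\big].
\end{align*}
Both parts are nonnegative. In the first, Bob's marginal is $\sum_nr_n(b|y)$, independent of $x$. In the second, Alice's marginal is $\sum_n\mu(a|n,x)q_n$, independent of $y$. The weights of the parts are $1-\sum_nq_n$ and $\sum_nq_n$ for all settings. So the correlations are causal. $\square$

\emph{Proof of (b).} Let $\{E_j\}_{j\in\mathbb Z_k}$ and $N$ be incompatible, with input $B_q$ and $D=d_{B_2}$. Apply Lemma~1(b) to $S=\sum_jE_j\otimes\proj j$ and $T=N$. No joint $G$ exists, since its diagonal blocks $\bra jG\ket j$ would form a joint instrument. Taking the diagonal blocks $K_j$ of the resulting $K$, we obtain $K_j+L\geq0$ for all $j$, and
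\[
\sum_j\Tr[E_jK_j]+\Tr[NL]=-\delta<0 .
\]
Moving $\Tr_{B_2}L/D$ from $L$ to every $K_j$ preserves both properties, so we may assume $\Tr_{B_2}L=0$. Then all $K_j\geq0$. They are not all zero, because otherwise $L\geq0$, hence $L=0$ and $\delta=0$. Rescale so that $\sum_j\Tr K_j=k$.

Let $U_n$, $n=1,\dots,D^2$, be the generalized Pauli unitaries on $B_2$. With $\xi,m\in\mathbb Z_k$, define
\begin{equation}
\begin{aligned}
W=\frac1{kD^2}\sum_{n,\xi,m}&\proj n^{A_1}\otimes\proj\xi^{A_2}\otimes\proj m^{B_c}\\
&\otimes\big(K_{\xi+m}+U_nLU_n^\dagger\big).
\end{aligned}
\end{equation}
This operator is positive. Tracing out $B_1$ in the $K$ part gives $\one/D^2$. Tracing out $A_1$ in the $L$ part gives zero, because $\sum_nU_nLU_n^\dagger=D\,\Tr_{B_2}L\otimes\one$. So $W$ satisfies \eqref{valid}.

Alice, given $x\in\mathbb Z_k$, reports $a=n$ and sends $\xi=x$. For the setting $y=*$, Bob measures $\{E_j\}$, reports $b=j-m$ and sends the maximally mixed state. For $y\in\{1,\dots,D^2\}$ he applies the channel $U_yNU_y^\dagger$. Consider the following variant of the inequality of Ref.~\cite{OCB}:
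\begin{equation}\label{ineq}
\sum_xp(b=x|x,*)+\sum_{y\neq*}p(a=y|0,y)\geq1 .
\end{equation}
The first sum equals one if Alice cannot signal to Bob, and the second equals one if Bob cannot signal to Alice. Hence all causal correlations obey \eqref{ineq}. For our process the two sums are $\sum_j\Tr[E_jK_j]$ and $1+\Tr[NL]$, and their total is $1-\delta$. $\square$

Theorem~3 is analogous to the link between incompatible binary measurements and Bell violations \cite{WPF}. Only pairs of settings matter. For example, if Bob measures and reprepares according to the outcome, it is enough that his measurements be jointly measurable in pairs.

Now let Bob be unrestricted, apart from the noise $\Lambda_B$ and the fixed basis of his register. The instruments whose channel is $\Lambda_B$ are exactly those obtained by measuring the environment in a Stinespring dilation of $\Lambda_B$ \cite{HM}. This gives the following criterion.

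\textbf{Corollary.} \emph{With Alice's input classical, all correlations of all processes are causal if and only if every measurement on the output of $\Lambda_B$ can be reproduced, for all input states, by a measurement on its environment.}

Indeed, if this holds, the environment supplies the measurement for $y$ while the output undergoes the channel for $y'$, separately for each value of the register. Then Theorem~3(a) applies. If it fails for a measurement $\{E_j\}$, apply Theorem~3(b) to $\{\Lambda_B^*(E_j)\}$ and the channel $\Lambda_B$. The condition is a known ordering of channels \cite{Buscemi}, here applied to $\Lambda_B$ and its complement. Ordinary antidegradability implies it.

{\em Interpretation:} Table~\ref{tab} compares the criteria for three kinds of noise on Bob's input. We derive the remaining entries in turn.

\begin{table}[t]
\caption{\label{tab}Exact conditions on the noise acting on Bob's $d$-level input, when Alice's input is classical.}
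\begin{ruledtabular}
\begin{tabular}{lccc}
&Entanglement&All processes&All correlations\\
&breaking&separable&causal\\ \hline
Dephasing&complete&complete&complete\\
Loss&$\eta=0$&$\eta=0$&$\eta\leq\frac12$\\[2pt]
Depolarizing&$v\leq\frac1{d+1}$&$v\leq\frac4{d+4}$&$v\leq\frac{d+2}{2d+2}$
\end{tabular}
\end{ruledtabular}
\end{table}

A dephasing channel acts as $\ket i\bra j\mapsto\gamma_{ij}\ket i\bra j$, with $\gamma_{ii}=1$. The state of its environment depends only on the diagonal of the input. If some $\gamma_{ij}\neq0$ with $i\neq j$, the states $\ket i\pm\ket j$ give different outputs but the same environment state. By the Corollary, a causal inequality can then be violated. Among dephasing channels, the complete dephasing of Ref.~\cite{BB} therefore cannot be relaxed at all.

A lossy channel delivers its input with probability $\eta$ and otherwise flags an erasure. Postselecting on arrival gives a multiple of the identity, so no $\eta>0$ guarantees separability. For $\eta\leq1/2$ the channel is antidegradable \cite{BDS}. For $\eta>1/2$, Bob distinguishes two orthogonal states with probability $(1+\eta)/2$, while the environment achieves only $1-\eta/2$.

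The map $\D_t$ is antidegradable for $t\geq1/(d+2)$, by optimal cloning \cite{Werner}. For the converse, suppose that a uniformly random basis state $\ket i$ is sent, with $t>0$. We give all probabilities in units of $v$. Bob's basis measurement errs with probability $(d-1)t$. Let $C$ be the matrix with entries $1+t\delta_{ij}$. The root $C^{1/2}$ has constant diagonal entries $\alpha$ and off-diagonal entries $\beta=(\sqrt{d+t}-\sqrt t)/d$. As Kraus operators of $\D_t$, take $\sqrt t\,\ket k\bra l$ for $k\neq l$, and the diagonal matrices formed from the columns of $C^{1/2}$. The latter leave the environment in the unnormalized state $\ket{e_i}=C^{1/2}\ket i$, and the former contribute an orthogonal block. Since $\bra{e_i}C^{-1/2}\ket{e_i}=\alpha$, we have $\proj{e_i}\leq\alpha C^{1/2}$. Any measurement thus identifies $e_i$ with average probability at most $\alpha\Tr C^{1/2}/d=\alpha^2$. The environment therefore errs with probability at least $1+t-\alpha^2=(d-1)\beta^2$. Matching Bob requires $\beta^2\leq t$, that is, $t\geq1/(d+2)$, or $v\leq(d+2)/(2d+2)$.

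The gap between the last two columns comes from postselection. A causal witness can be supported on an arbitrarily rare event in the laboratories, so separability requires antidegradability conditioned on every such event. A causal inequality counts all runs. Processes that are nonseparable and yet give only causal correlations were found in Ref.~\cite{Feix}. Here they arise throughout $0<\eta\leq1/2$, and for $d\geq3$ throughout the interval between the last two depolarizing thresholds.

The necessity statements use the classical registers, and in general they must. If Alice's entire input is discarded and she has no register, she acts first whatever Bob's channel is. The sufficiency statements hold with or without registers. We have not determined $v_c$ within the interval \eqref{both} at fixed $d$, nor the exact condition for causal correlations when both inputs remain quantum.

\end{document}
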